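\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\dpw}{dpw}

\title{Triples in $h$-semicomplete digraphs:\\ an additive bound with exponent one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-triple consists of three disjoint $k$-sets $A$, $B$, $C$, with all arcs from $A$ to $B$, all arcs from $B$ to $C$, and a perfect matching from $C$ to $A$. Gomes, Lopes, and Mnich proved that directed pathwidth above $(h+1)\cdot k\cdot 2^{27k+9}$ forces a $k$-triple in a digraph whose vertices have at most $h$ non-neighbors each.

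We lower this threshold to $\mathrm{poly}(k)\cdot(h+2^k)$, and also to $O_\varepsilon(h+2^{(1+\varepsilon)k})$ for every $\varepsilon>0$. Thus the exponent drops from $27$ to $1$, and the contributions of $h$ and $k$ are added instead of multiplied. For semicomplete digraphs we obtain $O(k^4 2^k)$. The triple is found in polynomial time. If $A$ and $C$ are required to have size $\ell\ge k^2$, we determine the threshold up to a factor polynomial in $k$: it is $h+\ell 2^k$, and a polynomial factor is unavoidable. For $\ell=k$ the exact exponent remains open, between $2/3$ and $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A width parameter is most useful when large width can be certified by a simple substructure. For treewidth this role is played by grid minors~\cite{RS}. For the directed pathwidth of \emph{semicomplete} digraphs, in which every two vertices are adjacent, it is played by \emph{$k$-triples} (Definition~\ref{def:triple}). Fradkin and Seymour~\cite{FS} proved that a class of semicomplete digraphs has bounded directed pathwidth if and only if it excludes some $k$-triple. This theorem underlies the well-quasi-ordering of tournaments under minors by Kim and Seymour~\cite{KS}, and irrelevant vertex arguments for routing problems by Fomin and Pilipczuk~\cite{FP} and by Gomes, Lopes, and Sau~\cite{GLS}.

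Kitsunai, Kobayashi, and Tamaki~\cite{KKT} extended the theory to \emph{$h$-semicomplete} digraphs, where each vertex may have up to $h$ non-neighbors. Let $f(k,h)$ be the largest directed pathwidth of an $h$-semicomplete digraph without a $k$-triple. The argument of~\cite{FS} bounds $f(k,0)$ by a triple exponential. The best bounds known to us are those of Gomes, Lopes, and Mnich~\cite{GLM}:
\begin{equation}\label{eq:old}
\max\{h,\;2^{(2/3-o(1))k}\}\;\le\; f(k,h)\;\le\;(h+1)\cdot k\cdot 2^{27k+9}.
\end{equation}
They also find the triple in polynomial time, and they ask for the correct exponent. There is a second gap in~\eqref{eq:old}: the lower bound behaves like a sum and the upper bound is a product.

\paragraph{Our contributions.}
Our first result shows that the sum is the correct form, and it brings the exponent down to one.

\begin{theorem}[Simplified]\label{thm:simple}
For all integers $k\ge1$ and $h\ge0$, the following hold.
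\begin{enumerate}
\item[(i)] $f(k,h)\le(4k)^{1000}\,(h+k2^{k+1})$.
\item[(ii)] $f(k,h)\le C_\varepsilon\,(h+2^{(1+\varepsilon)k})$ for every $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$.
\item[(iii)] $f(k,0)\le 2^{38}k^42^k$.
\end{enumerate}
In each case, a polynomial-time algorithm outputs a $k$-triple or a path decomposition whose width is at most the stated bound.
\end{theorem}

We have not optimized the constants. Together with~\eqref{eq:old}, item~(ii) gives $f(k,h)=\Theta(h)$ for $h\ge2^{(1+\varepsilon)k}$, with constants that do not depend on $k$.

The proof allows the outer sets of the triple to have any size $\ell\ge k$. Let $f(k,\ell,h)$ be the corresponding threshold, so that $f(k,h)=f(k,k,h)$. Our second result is that, for $\ell\ge k^2$, the bound is optimal up to the degree of the polynomial in $k$.

\begin{theorem}\label{thm:wide}
For all $k\ge7$, $\ell\ge k^2$, and $h\ge0$,
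\[
\tfrac1{25}\,(h+\ell2^k)\;\le\; f(k,\ell,h)\;\le\;2(4k)^{1000}\,(h+\ell2^k).
\]
Moreover, for every sufficiently large $k$ there is an $h$ with $f(k,k^2,h)\ge\frac{k}{34\ln k}\,(h+k^22^k)$.
\end{theorem}

\paragraph{Further research.}
We do not determine the exponent of $f(k,0)$, which now lies between $2/3$ and $1$. An upper bound with a smaller exponent would have a Ramsey-theoretic consequence. Every tournament on $f(k,0)+2k$ vertices contains disjoint $k$-sets $A$ and $B$ with all arcs from $A$ to $B$ (Section~\ref{sec:lower}), and we know of no bound with exponent less than $1$ for this property. Its undirected counterpart is the diagonal bipartite Ramsey problem, where the current bound is $O(2^k)$, due to Mubayi~\cite{Mub}. We also leave open the best polynomial factor in Theorem~\ref{thm:wide}.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:count} contains two counting lemmas. Section~\ref{sec:pairs} uses them to find large one-way pairs, and Section~\ref{sec:decomp} turns these pairs into a path decomposition, proving the complete version of Theorem~\ref{thm:simple}. Section~\ref{sec:lower} proves Theorem~\ref{thm:wide}.

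\section{Overview of our techniques}\label{sec:overview}

The proof of~\eqref{eq:old} completes the digraph, finds a highly connected set, and passes to a semicomplete subset of it, which costs the factor $h+1$. We instead work in the digraph itself. We assume that it has no triple and construct a path decomposition. The description in this section is informal.

\paragraph{Comparing two counts.}
Consider a regular tournament on $n$ vertices and a random $k$-set $B$. On average, $B$ has about $n2^{-k}$ common out-neighbors and as many common in-neighbors. An average arc lies in about $n/4$ directed triangles, so the expected number of arcs from the first set to the second is at least of order $n^24^{-k}$. If these arcs contain no matching of size $\ell$, their number is at most $\ell$ times the number of their ends. Hence $n=O(\ell2^k)$. This is a double count in the style of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}. Comparing arcs with their ends saves one of the two factors $2^k$ (Lemma~\ref{lem:count}).

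\paragraph{Finding one-way pairs.}
In a general digraph, this count needs three sets $X$, $M$, $Y$ such that the densities from $X$ to $M$ and from $M$ to $Y$ are almost $1/2$, also on large subsets. A median order provides the densities, as in the work of Dragani\'c et al.~\cite{Dra} on powers of paths. A density increment argument extends them to subsets. It is a three-part version of the search for dense pairs by Peng, R\"odl, and Ruci\'nski~\cite{PRR}, with a potential of the kind used by Gupta, Ndiaye, Norin, and Wei~\cite{GNNW}. The count then shows that few arcs go from $Y$ to $X$. Applying this twice gives two large sets with no arc from the second to the first, which we call a \emph{one-way pair}. All these sets are much larger than $h$, so non-neighbors cause only additive errors.

\paragraph{Building the decomposition.}
Following Fomin and Pilipczuk~\cite{FP}, we sort the vertices by out-degree. A one-way pair among vertices of similar degree splits the whole digraph: all but few vertices either send many arcs to its first set or receive many arcs from its second set. We obtain a small separation near every position of the ordering, and hence a path decomposition of small width.

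\section{Definitions and preliminaries}\label{sec:prelim}

\paragraph{Digraphs.}
Our digraphs are finite and have neither loops nor parallel arcs, but opposite arcs are allowed. Two distinct vertices are \emph{non-neighbors} if no arc joins them. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhoods, $P(a,c)=N^+(a)\cap N^-(c)$, and $e(X,Y)$ for the number of arcs from $X$ to $Y$. A set $X$ is \emph{complete to} $Y$ if all arcs from $X$ to $Y$ are present. A \emph{cover} of a set of arcs is a set of vertices containing an end of each of them. We use K\H{o}nig's theorem: a bipartite graph with no matching of size $\ell$ has a cover of size at most $\ell-1$.

\begin{definition}[$(k,\ell)$-triple]\label{def:triple}
A \emph{$(k,\ell)$-triple} consists of pairwise disjoint sets $A$, $B$, $C$ with $|B|=k$ and $|A|=|C|=\ell$ such that $A$ is complete to $B$, $B$ is complete to $C$, and there are $\ell$ pairwise disjoint arcs from $C$ to $A$. A \emph{$k$-triple} is a $(k,k)$-triple.
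\end{definition}

\begin{definition}[One-way pairs and splits]
A \emph{one-way pair of size $m$} is a pair $(X,Y)$ of disjoint $m$-sets with no arc from $Y$ to $X$. A \emph{split} is a partition $(L,S,R)$ of the vertex set into possibly empty parts with no arc from $R$ to $L$.
\end{definition}

\paragraph{Path decompositions.}
A \emph{path decomposition} of $D$ is a sequence $Z_1,\dots,Z_r$ of vertex sets, called \emph{bags}, with two properties. The indices of the bags containing any given vertex form a non-empty interval, and for every arc $(v,v')$ there are $i\ge j$ with $v\in Z_i$ and $v'\in Z_j$. Its \emph{width} is $\max_i|Z_i|-1$, and $\dpw(D)$ is the least width of a path decomposition of $D$. Thus $f(k,\ell,h)$ is the supremum of $\dpw(D)$ over the $h$-semicomplete digraphs $D$ with no $(k,\ell)$-triple.

\paragraph{Parameters.}
Until the end of Section~\ref{sec:decomp}, we fix integers $\ell\ge k\ge1$, $h\ge0$, and $q\ge4$, and we set
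\[
p=\frac12-\frac1q,\qquad N=\ell p^{-k},\qquad u=\lceil h+N\rceil .
\]
Note that $1/4\le p<1/2$, $N\ge k^2$, and $h+1\le u\le2(h+N)$. For $q=4k$, Bernoulli's inequality gives $p^{-k}\le2^{k+1}$. We also fix an $h$-semicomplete digraph $D$ on $n$ vertices, and we call it \emph{triple-free} if it has no $(k,\ell)$-triple. Deleting one arc from each pair of opposite arcs gives a spanning subgraph $O$ of $D$, which is again $h$-semicomplete. Neighborhoods and degrees refer to $D$ unless stated otherwise.

An $h$-semicomplete digraph on $z$ vertices has at least $z(z-1-h)/2$ arcs, which gives the following (see also~\cite{GLM}).

\begin{observation}\label{obs:degree}
An $h$-semicomplete digraph on $z\ge1$ vertices has a vertex of out-degree at least $(z-1-h)/2$ and a vertex of in-degree at least $(z-1-h)/2$.
\end{observation}

Let $g(x)=x(x-1)\cdots(x-k+1)/k!$ for $x\ge k-1$ and $g(x)=0$ otherwise. This function is convex and non-decreasing, and $g(z)=\binom zk$ for integers $z\ge0$. The next estimate is standard.

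\begin{observation}\label{obs:convex}
Let $M$ be a set of size $m\ge4k^2$, and let $M_1,\dots,M_r$ be subsets of $M$ of average size at least $pm$. Then $\sum_i\binom{|M_i|}{k}\ge\frac12rp^k\binom mk$. In particular, some $k$-subset of $M$ is contained in at least $rp^k/2$ of the sets $M_i$.
\end{observation}

\begin{proof}
By convexity the sum is at least $r\,g(pm)$. Since $pm\ge k^2$,
\[
\frac{g(pm)}{\binom mk}\ge p^k\prod_{i=0}^{k-1}\Bigl(1-\frac{i}{pm}\Bigr)\ge p^k\Bigl(1-\frac{k(k-1)}{2pm}\Bigr)\ge\frac{p^k}2 .\qedhere
\]
\end{proof}

\section{Finding triples by counting}\label{sec:count}

In this section we give two sufficient conditions for a triple. For a vertex set $M$, an arc $(c,a)$ is \emph{$M$-heavy} if $|P(a,c)\cap M|\ge p|M|$. The first lemma is essentially the averaging step of~\cite{GLM}.

\begin{lemma}\label{lem:heavy}
If $D$ is triple-free and $|M|\ge4k^2$, then the $M$-heavy arcs have a cover $K(M)$ of size at most $4N$.
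\end{lemma}

\begin{proof}
Take a maximal family of pairwise disjoint $M$-heavy arcs. If it has at least $2N$ members, then Observation~\ref{obs:convex} gives a $k$-set $B$ contained in $P(a,c)$ for at least $Np^k=\ell$ members $(c,a)$. As $D$ has no loops, $B$ avoids their ends, and we have a $(k,\ell)$-triple. So the family has fewer than $2N$ members, and their ends form the cover.
\end{proof}

Given pairwise disjoint sets $X$, $M$, $Y$, we write $M_a=N^+(a)\cap M$ for $a\in X$ and $M_c=N^-(c)\cap M$ for $c\in Y$. The second lemma measures $M_a\cap M_c$ against $M_a$ and $M_c$, instead of against $M$.

\begin{lemma}\label{lem:count}
Let $X$, $M$, $Y$ be pairwise disjoint, let $F$ be a non-empty set of arcs from $Y$ to $X$, and let $U$ be the set of their ends. Suppose that, for every $v\in U$,
\begin{enumerate}
\item[(i)] $|M_v|\ge4k^2$,
\item[(ii)] $v$ is incident with at least $4N$ arcs of $F$, and
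\item[(iii)] the average of $|M_a\cap M_c|$ over the arcs $(c,a)\in F$ incident with $v$ is at least $p|M_v|$.
\end{enumerate}
Then $D$ contains a $(k,\ell)$-triple.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:convex} applied to $M_v$, the sum of $\binom{|M_a\cap M_c|}{k}$ over the arcs $(c,a)\in F$ incident with $v$ is at least $2\ell\binom{|M_v|}k$. Summing over $v\in U$ counts every arc twice, so
\[
\sum_{(c,a)\in F}\binom{|M_a\cap M_c|}k\ge\ell\sum_{v\in U}\binom{|M_v|}k>0 .
\]
For a $k$-set $B\subseteq M$, let $U_B=\{v\in U: B\subseteq M_v\}$, and let $F_B$ be the set of arcs of $F$ with both ends in $U_B$. The inequality reads $\sum_B|F_B|\ge\ell\sum_B|U_B|>0$. Hence some $B$ satisfies $|F_B|>(\ell-1)|U_B|$. No $\ell-1$ vertices cover $F_B$, so by K\H{o}nig's theorem $F_B$ contains $\ell$ disjoint arcs. Their heads, the set $B$, and their tails form a $(k,\ell)$-triple.
\end{proof}

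\section{Finding one-way pairs in triple-free digraphs}\label{sec:pairs}

In this section we show that every large vertex set of a triple-free digraph contains a one-way pair of size $10qu$. Lemma~\ref{lem:pair} does this for all $h$, and Lemma~\ref{lem:pair0} gives a better bound for $h=0$.

\subsection{Chains}

For pairwise disjoint non-empty sets $X$, $M$, $Y$, define
\[
\sigma=\min_{b\in M}\frac{|N^-(b)\cap X|}{|X|}-p,\qquad
\tau=\min_{b\in M}\frac{|N^+(b)\cap Y|}{|Y|}-p .
\]
We call $(X,M,Y)$ a \emph{chain} if $\sigma>0$ and $\tau>0$.

\begin{lemma}\label{lem:chain}
Every vertex set $W$ with $|W|\ge20q(h+1)$ contains a chain with $|X|,|Y|\ge|W|/3$, $|M|\ge|W|/(20q)$, and $\sigma,\tau\ge1/(2q)$.
\end{lemma}

\begin{proof}
Order $W$ so that moving a single vertex to either end does not increase the number of forward arcs. Let $M$ consist of $\lfloor|W|/(10q)\rfloor$ consecutive vertices in the middle, and let $X$ and $Y$ be the vertices before and after $M$, with sizes differing by at most one. The bounds on the three sizes hold.

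Let $b\in M$, and let $I$ be the set of vertices before $b$. By the choice of the order, $b$ has at least as many in-neighbors as out-neighbors in $I$, so it has at least $(|I|-h)/2$ in-neighbors there. Since $|I\setminus X|\le|M|$, at least $(|X|-h-|M|)/2$ of them lie in $X$. Now $(h+|M|)/(2|X|)\le9/(40q)<1/(2q)$, which gives $\sigma\ge1/(2q)$. The bound on $\tau$ is symmetric.
\end{proof}

Let $\beta=1/60$ and $Q=q^{485}$. A chain $(X,M,Y)$ is \emph{dense} if
\[
e(X',M')\ge p|X'||M'|\qquad\text{and}\qquad e(M',Y')\ge p|M'||Y'|
\]
for all $X'\subseteq X$, $M'\subseteq M$, and $Y'\subseteq Y$ with $|X'|\ge\beta|X|$, $|M'|\ge|M|/4$, and $|Y'|\ge\beta|Y|$. It is important that the next lemma loses only a polynomial in $q$, since we will take $q=4k$.

\begin{lemma}\label{lem:dense}
Every vertex set $W$ with $|W|\ge20q(h+1)$ contains a dense chain whose three sets have size at least $|W|/Q$.
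\end{lemma}

\begin{proof}
Choose a chain $(X,M,Y)$ in $W$ that maximizes the potential
\[
\Phi=(\sigma\tau)^{160}\,|X||M||Y| .
\]
By Lemma~\ref{lem:chain} and $q\ge4$, we have $\Phi\ge(2q)^{-320}|W|^3/(180q)\ge|W|^3/Q$. As $\sigma,\tau\le1$, each of the three sets has size at least $|W|/Q$.

By symmetry, it suffices to prove the first inequality in the definition of a dense chain. It is clear if $X'=X$. Otherwise, let $X''=X\setminus X'$, $\lambda=|X'|/|X|$, and $\eta=1/160$. For $b\in M$, put
\[
\sigma'(b)=\frac{|N^-(b)\cap X'|}{|X'|}-p,\qquad \sigma''(b)=\frac{|N^-(b)\cap X''|}{|X''|}-p,
\]
so that $\lambda\sigma'(b)+(1-\lambda)\sigma''(b)\ge\sigma$. List $M'$ as $b_1,\dots,b_J$ in non-increasing order of $\sigma''$. If $\sigma''(b_j)>0$, then $(X'',\{b_1,\dots,b_j\},Y)$ is a chain, whose two parameters are $\sigma''(b_j)$ and a number at least $\tau$. By maximality,
\[
\sigma''(b_j)\le\sigma\Bigl(\frac{(1-\lambda)j}{|M|}\Bigr)^{-\eta},
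\]
and this is also true if $\sigma''(b_j)\le0$. We have $\sum_{j\le J}j^{-\eta}\le J^{1-\eta}/(1-\eta)$ and $J\ge|M|/4$. Therefore
\[
\frac{\lambda}{J}\sum_{j=1}^J\sigma'(b_j)\ge\sigma\Bigl(1-(1-\lambda)^{1-\eta}\cdot\frac{4^\eta}{1-\eta}\Bigr).
\]
Finally, $(1-\lambda)^{1-\eta}\le e^{-(1-\eta)/60}\le e^{-0.016}$ and $4^\eta/(1-\eta)\le e^{\eta\ln4+1/159}\le e^{0.015}$. Hence $\sum_j\sigma'(b_j)\ge0$, which means that $e(X',M')\ge p|X'||M'|$.
\end{proof}

\subsection{One-way pairs in $h$-semicomplete digraphs}

We first find a pair with few arcs in one direction.

\begin{lemma}\label{lem:sparse}
If $D$ is triple-free, then every vertex set $W$ with $|W|\ge240Qu$ contains disjoint sets $X$ and $Y$ of size at least $|W|/Q$ with $e(Y,X)\le|X||Y|/15$.
\end{lemma}

\begin{proof}
Take the dense chain $(X,M,Y)$ of Lemma~\ref{lem:dense}. Its sets have size at least $240N$. Suppose that $e(Y,X)>|X||Y|/15=4\beta|X||Y|$.

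Fewer than $\beta|X|$ vertices $a\in X$ have $|M_a|<p|M|$, since otherwise the set of these vertices and $M$ would violate density. Likewise, fewer than $\beta|Y|$ vertices $c\in Y$ have $|M_c|<p|M|$. Delete all these vertices from the bipartite graph of arcs from $Y$ to $X$. Then repeatedly delete a vertex of $X$ incident with fewer than $\beta|Y|$ remaining arcs, or a vertex of $Y$ incident with fewer than $\beta|X|$ remaining arcs. Each of the two phases removes at most $2\beta|X||Y|$ arcs, so a non-empty set $F$ of arcs remains.

Every end $v$ of an arc of $F$ has $|M_v|\ge|M|/4\ge4k^2$ and is incident with at least $240\beta N=4N$ arcs of $F$. For an end $c\in Y$, let $X'=\{a:(c,a)\in F\}$. Then $|X'|\ge\beta|X|$, so density gives
\[
\sum_{a\in X'}|M_a\cap M_c|=e(X',M_c)\ge p|X'||M_c| .
\]
The ends in $X$ are symmetric. Thus Lemma~\ref{lem:count} gives a $(k,\ell)$-triple, a contradiction.
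\end{proof}

Two applications of this lemma give three sets for which every arc from the last to the first is heavy.

\begin{lemma}\label{lem:pair}
If $D$ is triple-free, then every set of $w=200qQ^2u$ vertices contains a one-way pair of size $10qu$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:sparse} gives disjoint subsets $X_1$ and $Y_1$ of size at least $w/Q$ with $e(Y_1,X_1)\le|X_1||Y_1|/15$. Let $Y_2$ be the set of vertices of $Y_1$ with at most $2|X_1|/15$ out-neighbors in $X_1$. Then $|Y_2|\ge w/(2Q)\ge240Qu$. Applying the lemma to $Y_2$ gives disjoint sets $M,Y_3\subseteq Y_2$ of size at least $w/(2Q^2)=100qu$ with $e(Y_3,M)\le|M||Y_3|/15$.

Let $X$ be the set of vertices of $X_1$ with at most $4|M|/15$ in-neighbors in $M$. Let $Y$ be the set of vertices of $Y_3$ with at most $2|M|/15$ out-neighbors in $M$. By Markov's inequality, $|X|\ge|X_1|/2$ and $|Y|\ge|Y_3|/2$, so both sets have size at least $50qu$. For $a\in X$ and $c\in Y$,
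\[
|P(a,c)\cap M|\ge\bigl(1-\tfrac{6}{15}\bigr)|M|-2h\ge|M|/2 ,
\]
as $|M|\ge20h$. So every arc from $Y$ to $X$ is $M$-heavy. Deleting the set $K(M)$ of Lemma~\ref{lem:heavy} destroys all these arcs and leaves at least $50qu-4N\ge10qu$ vertices in each of $X$ and $Y$.
\end{proof}

\subsection{One-way pairs in semicomplete digraphs}

For $h=0$ we can avoid Lemma~\ref{lem:dense}. We first find a small one-way pair, and then enlarge it by counting degrees.

\begin{lemma}\label{lem:pair0}
Let $h=0$ and $q=4k$. If $D$ is triple-free, then every set $U$ of $w=3\cdot10^6q^2\ell2^k$ vertices contains a one-way pair of size $10qu$.
\end{lemma}

\begin{proof}
Let $t=100q\ell$ and $d=300t2^k$, so that $w=100qd$. Recall that $p^{-k}\le2^{k+1}$, so $N\le u\le\ell2^{k+1}$.

\begin{claim}\label{clm:small}
Every vertex set $W$ with $|W|\ge100t2^k$ contains a one-way pair of size $t$.
\end{claim}

\begin{proof}[Proof of the claim]
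Take the chain $(X,M,Y)$ of Lemma~\ref{lem:chain}, in which $|M|\ge32k^2$. For a $k$-set $B\subseteq M$, let $X_B$ and $Y_B$ be the sets of vertices $v$ of $X$ and of $Y$, respectively, with $B\subseteq M_v$. The average of $|M_c|$ over $c\in Y$ is at least $p|M|\ge8k^2$, so
\[
\sum_B|Y_B|=\sum_{c\in Y}\binom{|M_c|}k\ge|Y|\,g(8k^2)\ge2|Y|\,g(4k^2)>0 .
\]
Hence the vertices $c$ with $|M_c|\ge4k^2$ contribute at least half of this sum. For each of them, $\sum_{a\in X}|M_a\cap M_c|=e(X,M_c)\ge p|X||M_c|$. By Observation~\ref{obs:convex},
\[
\sum_B|X_B||Y_B|=\sum_{c\in Y}\sum_{a\in X}\binom{|M_a\cap M_c|}k\ge\frac{p^k|X|}{4}\sum_B|Y_B|>4t\sum_B|Y_B| .
\]
The same inequality holds with $X$ and $Y$ exchanged. So some $B$ has $|X_B||Y_B|>2t(|X_B|+|Y_B|)$, which implies $|X_B|,|Y_B|>2t$. There are no $\ell$ disjoint arcs from $Y_B$ to $X_B$, as $D$ is triple-free. By K\H{o}nig's theorem, deleting fewer than $\ell\le t$ vertices destroys all such arcs.
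\end{proof}

Consider the tournament $O[U]$. By Observation~\ref{obs:degree}, fewer than $w/4+1$ of its vertices have out-degree less than $w/8$, and the same holds for in-degrees. So at least $w/3$ vertices have both degrees at least $w/8$. Among these, at least $w/(300q)=100t2^k$ have out-degrees that pairwise differ by at most $d$. Claim~\ref{clm:small} gives a one-way pair $(X,Y)$ of size $t$ among them. Since $D$ is semicomplete, $X$ is complete to $Y$.

For $v\in U$, let $x(v)=|N^+(v)\cap X|/t$ and $y(v)=|N^-(v)\cap Y|/t$. The degrees of $X$ and $Y$ in $O[U]$ give
\begin{equation}\label{eq:sums0}
\sum_{v\in U}x(v)\ge\frac w8,\qquad\sum_{v\in U}y(v)\ge\frac w8,\qquad\sum_{v\in U}\bigl(x(v)+y(v)\bigr)\ge w-1-d .
\end{equation}
Fewer than $2N$ vertices $v\in U\setminus(X\cup Y)$ satisfy both $y(v)\ge p$ and $x(v)\ge\ell/t$. Otherwise, by Observation~\ref{obs:convex}, some $k$-set $B\subseteq Y$ is complete to $\ell$ of them. Each has at least $\ell$ out-neighbors in $X$, so we can match them greedily into $X$ and obtain a $(k,\ell)$-triple. Symmetrically, fewer than $2N$ vertices of $U\setminus(X\cup Y)$ satisfy $x(v)\ge p$ and $y(v)\ge\ell/t$. Let $E$ consist of $X\cup Y$ and the vertices of these two kinds. Then $|E|\le2t+4N\le d$.

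Partition $U\setminus E$ into $L=\{v:x(v)\ge2/3\}$, $R=\{v:y(v)\ge2/3\}$, and the remainder $S$. As $\ell/t=1/(100q)$, we have $y<1/(100q)$ on $L$ and $x<1/(100q)$ on $R$. On $S$ we have $x+y\le\max\{2p,\,2/3+1/(100q)\}\le1-1/q$. By~\eqref{eq:sums0},
\[
w-1-d\le w+\frac{w}{100q}-\frac{|S|}q+|E|,
\]
so $|S|\le4qd=w/25$. Also by~\eqref{eq:sums0}, $w/8\le|R|+|S|+|E|+w/(100q)$. Since $d\le w/400$, this gives $|R|\ge2w/25$, and symmetrically $|L|\ge2w/25$.

For $a\in L$ and $c\in R$, we have $|P(a,c)\cap Y|\ge2t/3-t/400\ge pt$. So every arc from $R$ to $L$ is $Y$-heavy. After deleting $K(Y)$, which has at most $4N\le d$ vertices, no such arc remains, and $L$ and $R$ still have at least $w/20\ge10qu$ vertices each.
\end{proof}

\section{From one-way pairs to path decompositions}\label{sec:decomp}

In this section we prove the following proposition and deduce the upper bounds.

\begin{proposition}\label{prop:width}
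Let $w\ge11u$ be an integer. If $D$ is triple-free and every set of $w$ vertices contains a one-way pair of size $10qu$, then $\dpw(D)\le768qw$.
\end{proposition}

We fix such a $w$ and put $s=3qw$, so that $s\ge h+1$. We write $\deg(v)$ for the out-degree of $v$ in $O$, and $V_\theta=\{v:\deg(v)<\theta\}$.

\subsection{Splits and the degree ordering}

A one-way pair among vertices of similar degree gives a split of the whole digraph, located at that degree.

\begin{lemma}\label{lem:split}
Let $D$ be triple-free, and let $(X,Y)$ be a one-way pair of size $m=10qu$ with $\theta\le\deg(v)<\theta+2w$ for all $v\in X\cup Y$. Then $D$ has a split $(L,S,R)$ with $|S|\le s$ and $\bigl||R|-\theta\bigr|\le s$.
\end{lemma}

\begin{proof}
Let $K=K(X)\cup K(Y)$ be given by Lemma~\ref{lem:heavy}, so $|K|\le8N$. Let $X'=X\setminus K$, $Y'=Y\setminus K$, and $p'=1/2-1/(2q)$. For $v\in V(D)$, define
\[
x(v)=\frac{|N^+(v)\cap X'|}{|X'|},\qquad y(v)=\frac{|N^-(v)\cap Y'|}{|Y'|}.
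\]
Let $L=\{v\notin K:x(v)\ge p'\}$, $R=\{v\notin K:y(v)\ge p'\}$, and $S=V(D)\setminus(L\cup R)$.

First, we show that there is no arc $(c,a)$ with $c\in R$, $a\notin K$, and $y(a)=0$. For such an arc, all but at most $h+1$ vertices of $Y'$ are out-neighbors of $a$. Hence
\[
|P(a,c)\cap Y|\ge p'(m-8N)-h-1\ge pm+5u-4N-h-1\ge pm .
\]
So the arc is $Y$-heavy and has no end in $K$, which is impossible. Every $a\in X'$ has $y(a)=0$, and it follows that $x=0$ on $R$. The symmetric argument with $X$-heavy arcs shows that $y=0$ on $L$. Thus $L$ and $R$ are disjoint, and by the first statement there is no arc from $R$ to $L$.

Next, $\sum_vy(v)$ is the average out-degree of a vertex of $Y'$, and $\sum_vx(v)$ is the average in-degree of a vertex of $X'$. Therefore
\begin{equation}\label{eq:sums}
\sum_vy(v)\ge\theta,\qquad\sum_vx(v)\ge n-1-h-\theta-2w .
\end{equation}
On the other hand, $x+y$ is at most $1$ on $L\cup R$, at most $2p'=1-1/q$ on $S\setminus K$, and at most $2$ on $K$. Adding the inequalities in~\eqref{eq:sums} gives $n-1-h-2w\le n-|S\setminus K|/q+|K|$. Hence
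\[
|S|\le q(2w+h+1+8N)+8N\le q(2w+11u)\le s .
\]
Finally, $y$ vanishes on $L$ and $x$ vanishes on $R$. So~\eqref{eq:sums} also gives $\theta\le|R|+|S|$ and $n-1-h-\theta-2w\le n-|R|$. Thus $\theta-s\le|R|\le\theta+s$.
\end{proof}

A split with small $S$ almost agrees with the ordering by degree. This is the principle behind the degree orderings of~\cite{FP}, and we need it in the following form.

\begin{lemma}\label{lem:align}
Let $(L,S,R)$ be a split with $|S|\le s$ and $\bigl||R|-\theta\bigr|\le2s$. Then $|V_\theta\triangle R|\le17s$.
\end{lemma}

\begin{proof}
We count neighbors in $O$. A vertex of $V_\theta\cap L$ has at least $|R|-h$ out-neighbors in $R$, so it has fewer than $2s+h$ in $L$. Observation~\ref{obs:degree} applied to $O[V_\theta\cap L]$ gives $|V_\theta\cap L|\le4s+3h+1\le7s$.

A vertex of $R\setminus V_\theta$ has at most $n-1-\theta$ in-neighbors, of which at least $|L|-h\ge n-|R|-s-h$ lie in $L$. So fewer than $3s+h$ lie in $R$, and in the same way $|R\setminus V_\theta|\le6s+3h+1\le9s$. All other vertices of $V_\theta\triangle R$ belong to $S$.
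\end{proof}

\subsection{The path decomposition}

Fomin and Pilipczuk~\cite{FP} build decompositions from covers of the arcs that cross the cuts of an ordering. We use a greedy variant of their construction.

\begin{lemma}\label{lem:greedy}
Let $v_1,\dots,v_n$ be an ordering of $V(D)$. Suppose that, for every prefix, the arcs leaving it have a cover of size at most $\nu$. Then $\dpw(D)\le2\nu$.
\end{lemma}

\begin{proof}
Process the arcs $(v_i,v_j)$ with $i<j$ in non-increasing order of their \emph{length} $j-i$. Select an arc if no previously selected arc has the same tail or the same head. Let $I(v_i)$ be the smallest interval that contains $i$ and the indices of both ends of all selected arcs at $v_i$. Let $Z_r=\{v:r\in I(v)\}$ for $1\le r\le n$.

An arc $(v_i,v_j)$ with $i>j$ satisfies the condition for a path decomposition, since $v_i\in Z_i$ and $v_j\in Z_j$. If $i<j$, then some selected arc of length at least $j-i$ has tail $v_i$ or head $v_j$. Hence $Z_j$ or $Z_i$ contains both $v_i$ and $v_j$.

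A vertex $v_i\in Z_r$ with $i<r$ is the tail of a selected arc leaving $\{v_1,\dots,v_{r-1}\}$. The selected arcs leaving a given prefix are pairwise disjoint, so there are at most $\nu$ such vertices. Likewise, a vertex $v_i\in Z_r$ with $i>r$ is the head of a selected arc leaving $\{v_1,\dots,v_r\}$. Thus $|Z_r|\le2\nu+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Call an integer $\theta\in\{0,\dots,n\}$ \emph{marked} if there is a split $(L,S,R)$ with $|S|\le s$ and $\bigl||R|-\theta\bigr|\le s$. The trivial splits show that $0$ and $n$ are marked. If $\theta$ is not marked, then by the hypothesis and Lemma~\ref{lem:split}, fewer than $w$ vertices satisfy $\theta\le\deg(v)<\theta+2w$. If $\theta$ is marked, then by Lemma~\ref{lem:align} both $|V_\theta|$ and $|V_{\theta+1}|$ differ from $\theta$ by at most $18s$.

Let $\theta<\theta'$ be consecutive marked integers. Divide the integers strictly between them into intervals of $2w$ integers each, the last one possibly shorter. Every interval starts at an unmarked integer, so
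\[
\theta'-\theta-36s\le|V_{\theta'}|-|V_{\theta+1}|\le\frac{\theta'-\theta}2+w .
\]
Hence $\theta'-\theta\le74s$ and $|V_{\theta'}\setminus V_\theta|\le110s$.

Now order the vertices by non-decreasing value of $\deg$. Since $V_0=\emptyset$ and $V_n=V(D)$, every prefix $\Pi$ satisfies $V_\theta\subseteq\Pi\subseteq V_{\theta'}$ for some consecutive marked integers $\theta<\theta'$. For the split $(L,S,R)$ that marks $\theta$, we have $|\Pi\triangle R|\le110s+17s$. An arc leaving $\Pi$ with no end in $(\Pi\triangle R)\cup S$ would go from $R$ to $L$. So the arcs leaving $\Pi$ have a cover of size at most $128s$, and Lemma~\ref{lem:greedy} gives $\dpw(D)\le256s=768qw$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For all integers $\ell\ge k\ge1$, $h\ge0$, and $q\ge4$,
\[
f(k,\ell,h)\le q^{1000}\Bigl(h+\ell\bigl(\tfrac12-\tfrac1q\bigr)^{-k}\Bigr)\qquad\text{and}\qquad f(k,\ell,0)\le2^{38}k^3\ell2^k .
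\]
For each bound there is an algorithm that, given the parameters and an $h$-semicomplete digraph (semicomplete for the second bound), outputs a $(k,\ell)$-triple or a path decomposition of at most that width. Its running time is polynomial, with degree independent of the parameters.
\end{theorem}

\begin{proof}
Let $D$ be triple-free. Lemma~\ref{lem:pair} and Proposition~\ref{prop:width} give
\[
\dpw(D)\le153600\,q^{972}u\le q^{982}(h+N),
\]
since $u\le2(h+N)$ and $q^{10}\ge4^{10}$. For $h=0$ and $q=4k$, Lemma~\ref{lem:pair0} and Proposition~\ref{prop:width} give $\dpw(D)\le768\cdot3\cdot10^6\cdot64\,k^3\ell2^k\le2^{38}k^3\ell2^k$.

We turn to the algorithm. If $n$ is at most the claimed bound, a single bag suffices. So we may assume that all parameters are at most $n$. For each $\theta$ such that at least $w$ vertices satisfy $\theta\le\deg(v)<\theta+2w$, we follow the proofs above to construct a one-way pair and then a split. Whenever a proof uses triple-freeness, it explicitly constructs a triple if the step fails. If no triple appears, we output the decomposition of Lemma~\ref{lem:greedy}. Apart from counting, greedy choices, and bipartite matchings, three steps need justification.

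First, the order in Lemma~\ref{lem:chain} is found by local search. Every move increases the number of forward arcs, so there are at most $n^2$ moves.

Second, the $k$-set $B$ in Observation~\ref{obs:convex}, Lemma~\ref{lem:count}, and Claim~\ref{clm:small} only has to attain at least the average value of a certain function. This function is a linear combination of $O(n^2)$ indicators of conditions $B\subseteq Z$. Its average over the $k$-sets containing a given set is computed from binomial coefficients. So $B$ can be chosen one vertex at a time by the method of conditional expectations~\cite{AS}, as in~\cite{GLM}.

Third, we need not maximize $\Phi$. The proof of Lemma~\ref{lem:sparse} uses density only for $O(n)$ pairs of sets, which it constructs. We start with the chain of Lemma~\ref{lem:chain} and test these pairs. If a test fails, the proof of Lemma~\ref{lem:dense} lists at most $n$ chains on fewer vertices, one of which has larger potential. We restart with that chain, which happens at most $n$ times. The potential never decreases, so the size bounds remain valid.
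\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Theorem~\ref{thm:main} with $\ell=k$. For~(i), take $q=4k$. For~(ii), fix $q$ with $(1/2-1/q)^{-1}\le2^{1+\varepsilon/2}$ and use $k=O_\varepsilon(2^{\varepsilon k/2})$. Item~(iii) is the second bound.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorem~\ref{thm:wide} by extending the random construction of~\cite[Section 5.4]{GLM} to larger outer sets and to other densities.

\begin{observation}\label{obs:halves}
If a digraph on $n$ vertices has directed pathwidth at most $n-2r$, where $r\ge1$, then it has a one-way pair of size $r$.
\end{observation}

\begin{proof}
Take a decomposition of width at most $n-2r$, and list the vertices in order of their first bags. Let $X$ consist of the last $r$ vertices, and let $Z_i$ be the first bag that meets $X$. At most $n-2r$ vertices outside $X$ lie in $Z_i$. So at least $r$ vertices occur only in bags before $Z_i$, and none of them has an arc to $X$.
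\end{proof}

In particular, a tournament on $f(k,0)+2k$ vertices has a $k$-triple or a one-way pair of size $k$. In both cases some $k$-set is complete to another one, as stated in Section~\ref{sec:intro}.

For $\rho\le1/2$, let $D(n,\rho)$ be the following random digraph on $n$ vertices. Independently for each pair of vertices, choose one of the two possible arcs, each with probability $\rho$, or no arc, with probability $1-2\rho$.

\begin{lemma}\label{lem:random}
Let $\ell\ge k\ge1$ and $1/4\le\rho\le1/2$, and suppose that
\[
n=\Bigl\lfloor\frac\ell8\,\rho^{-2k\ell/(2\ell+k)}\Bigr\rfloor\ge100 .
\]
With probability at least $3/4$, the digraph $D(n,\rho)$ has no $(k,\ell)$-triple and has directed pathwidth at least $n/2$.
\end{lemma}

\begin{proof}
Since $(\ell/k)^k\le e^\ell$, the probability that there is a $(k,\ell)$-triple is at most
\[
\binom nk\binom n\ell^2\rho^{2k\ell}\le e^\ell\Bigl(\frac{en}\ell\Bigr)^{2\ell+k}\rho^{2k\ell}\le\Bigl(\frac{e^3}{64}\Bigr)^\ell\Bigl(\frac e8\Bigr)^k<\frac18 .
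\]
Let $r=\lfloor n/4\rfloor$, so that $r^2\ge5n$. The probability that there is a one-way pair of size $r$ is at most $3^n(3/4)^{5n}<1/8$. If there is none, then by Observation~\ref{obs:halves} the directed pathwidth exceeds $n-2r\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
The upper bound is Theorem~\ref{thm:main} with $q=4k$. For $\ell\ge k^2$ we have
\begin{equation}\label{eq:exp}
k-\frac12\le\frac{2k\ell}{2\ell+k}\le k .
\end{equation}
Take $\rho=1/2$ in Lemma~\ref{lem:random}. For $k\ge7$, inequality~\eqref{eq:exp} gives $n\ge\ell2^k/12\ge100$. Since $D(n,1/2)$ is a tournament, $f(k,\ell,h)\ge\ell2^k/24$ for every $h$. Also $f(k,\ell,h)\ge f(k,h)\ge h$ by~\eqref{eq:old}. The larger of these two lower bounds is at least $(h+\ell2^k)/25$.

For the last statement, let $k$ be large, $\ell=k^2$, and $\rho=k^{-1/k}/2$. Then $\rho\ge1/4$ and $\rho^{-k}=k2^k$, so~\eqref{eq:exp} gives $k\ell2^k/17\le n\le k\ell2^k/8$. Two vertices are non-neighbors with probability $1-k^{-1/k}\le(\ln k)/k$. Put $\mu=n(\ln k)/k\ge2^k$ and $h=\lfloor2\mu\rfloor$. By the Chernoff bound~\cite{AS}, the probability that some vertex has more than $h$ non-neighbors is at most $ne^{-\mu/3}<1/2$. Together with Lemma~\ref{lem:random}, this shows that $f(k,\ell,h)\ge n/2\ge k\ell2^k/34$. Finally, $h\le\ell2^k(\ln k)/4$, so $h+\ell2^k\le\ell2^k\ln k$, which completes the proof.
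\end{proof}

\end{document}
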